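\documentclass[11pt]{article}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\size}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\supp}{supp}
\DontPrintSemicolon

\title{\textbf{Stabilizing Weighted Graphs with One Tight Matching}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph with nonnegative edge weights is \emph{stable} when no fractional matching is heavier than its heaviest matching. These are the graphs on which network bargaining games and cooperative matching games have stable solutions. Koh and Sanit\`a proved that one can find in polynomial time a smallest set of vertices whose deletion makes a weighted graph stable, while keeping at least two thirds of the maximum matching weight.

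We give a short proof of this theorem, with a simpler algorithm: take any optimal dual solution, find a maximum-weight matching among its tight edges, and delete the unmatched vertices that have positive dual value. Earlier proofs minimize the number of odd cycles in an optimal fractional matching, and then study how this number changes under each deletion. We need neither step. Optimality follows by comparing two dual solutions and counting. We also recover the odd cycle minimization theorem and the $O(\Delta)$-approximation for edge-stabilizers as consequences.
\end{abstract}

\section{Introduction}

In the \emph{cooperative matching} games of Shapley and Shubik~\cite{SS71} and the \emph{network bargaining} games of Kleinberg and Tardos~\cite{KT08}, the players are the vertices of a graph $G=(V,E)$ with edge weights $w\in\R^E_{\geq 0}$. An edge $e$ is a possible deal worth $w_e$, and no player may take part in two deals. Together, the players can therefore earn $\nu(G)$, the maximum weight of a matching. Whether they can share this amount so that nobody wishes to deviate depends on the linear program
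\begin{equation}\tag{P}
  \nu_f(G) := \max\set{w^{\top}x : x(\delta(v))\leq 1 \;\; \forall v\in V,\; x\geq 0},
\end{equation}
where $x(\delta(v))$ is the sum of $x$ over the edges at $v$. In both games, such a sharing exists precisely when $\nu(G)=\nu_f(G)$ \cite{DIN99,KT08}. In this case $G$ is said to be \emph{stable}.

If $G$ is not stable, one may try to repair it by blocking a few players. A set $S\subseteq V$ is a \emph{vertex-stabilizer} when the graph $G\setminus S$ left by its deletion is stable.

\smallskip
\noindent
{\bf Minimum Vertex-stabilizer:} \emph{Among all vertex-stabilizers of a weighted graph, find one with the fewest vertices.}

\smallskip
For unit weights, this problem was solved by Ahmadian et al.~\cite{AHS18} and by Ito et al.~\cite{IKKKO17}. The main theorem of Koh and Sanit\`a~\cite{KS20} solves it for arbitrary weights, with the added guarantee $\nu(G\setminus S)\geq\frac23\nu(G)$. Their proof is built around $\gamma(G)$, the least number of odd cycles in the support of an optimal basic solution of (P), and it has two substantial parts. The first computes a solution with $\gamma(G)$ odd cycles. It uses a lemma on cycles with chords, proved through Edmonds' frustrated trees, a characterization of the solutions with too many cycles, and an augmentation procedure in an auxiliary graph. The second part shows, by a case analysis based on that characterization, that deleting a vertex lowers $\gamma$ by at most one.

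Sanit\`a and Verberk~\cite{SV} later simplified the second part, and extended it to graphs with vertex capacities. They prove a theorem on adjacent vertices of polytopes, and combine it with the classification of the circuits of the fractional matching polytope~\cite{DKS22}. For the first part they call the algorithm of~\cite{KS20}. This combination is the simplest earlier proof that we know of.

\paragraph{Our results and techniques.} We show that both parts can be avoided.

\smallskip
\noindent
{\bf Vertex-stabilizers}. We reprove the theorem of Koh and Sanit\`a in full, without using $\gamma(G)$. Fix an optimal solution $y$ of the dual of (P). Every matching of $y$-tight edges gives a vertex-stabilizer, namely the set of unmatched vertices with positive $y$-value. Our key step (Lemma~\ref{lem:lower}) shows that some minimum vertex-stabilizer has this form. Given any vertex-stabilizer $T$, we take an optimal matching and an optimal dual solution of $G\setminus T$, and rematch, all at once, the vertices that receive less there than under $y$. This yields a tight matching that misses at most $\size{T}$ vertices of positive value. A standard exchange argument then shows that a heaviest tight matching is the right one to choose. Apart from LP duality and algorithms for weighted matching, the only result we use is Balinski's description of the basic solutions of (P).

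\smallskip
\noindent
{\bf Additional results}. With one more exchange argument, we deduce that a minimum vertex-stabilizer has exactly $\gamma(G)$ vertices, and that a single matching computation turns any optimal basic solution of (P) into one with $\gamma(G)$ odd cycles. The lower bound and the approximation algorithm for edge-stabilizers follow in a few lines. These statements are also due to~\cite{KS20}, and our proof of the main theorem does not depend on them.

\paragraph{Related work.}
Several of our ingredients are known. Koh and Sanit\`a already search among tight edges in order to eliminate odd cycles, and the rounding that gives the factor $\frac23$ (Lemma~\ref{lem:round}) is theirs; see also Vazirani~\cite{Vaz21}. Lemma~\ref{lem:exchange} is a standard property of the matching matroid of Edmonds and Fulkerson~\cite{EF65}. We include both proofs. Sorting players by which of two outcomes pays them more is the idea behind the decomposition lemma for two-sided markets; see Demange and Gale~\cite{DG85}. We apply this idea to a fractional optimum of $G$ and an integral optimum of $G\setminus T$. For the roommates problem with ordinal preferences, Tan~\cite{Tan90} showed that it is optimal to delete one person from each odd cycle of a stable partition. The permutation $\pi$ below plays a role similar to that of his stable partition.

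The minimization of odd cycles in unweighted graphs goes back to Balas~\cite{Bal81}. Stabilizing by edge deletions is NP-hard already for unit weights~\cite{BCKPS15}. With vertex capacities, stabilizing by vertex deletions is NP-hard~\cite{GSV24}, while stabilizing by capacity reductions can be done optimally in polynomial time~\cite{SV}. We do not treat capacities here, nor the hardness results of~\cite{KS20}.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} recalls the classical facts that we use, and Section~\ref{sec:tight} records two properties of tight matchings. The main theorem is proved in Section~\ref{sec:vertex}. Sections~\ref{sec:cycles} and~\ref{sec:edge} contain the additional results.

\section{Preliminaries and notation}
\label{sec:prelim}

Graphs are finite and simple, $n:=\size{V}$, and weights are rational in statements about running time. For a vector $a$ and a set $X$ of indices, we write $a(X):=\sum_{i\in X}a_i$, and $\supp(a)$ is the set of indices where $a$ is nonzero. A matching \emph{covers} the ends of its edges and \emph{exposes} all other vertices.

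The linear program dual to (P) is
\begin{equation}\tag{D}
  \min\set{y(V) : y_u+y_v\geq w_{uv}\;\;\forall uv\in E,\; y\geq 0}.
\end{equation}
The feasible solutions of (P) and (D) are the \emph{fractional matchings} and the \emph{fractional $w$-vertex covers}. An edge $uv$ is \emph{$y$-tight} if $y_u+y_v=w_{uv}$. By complementary slackness, feasible solutions $x$ and $y$ are both optimal if and only if all edges of $\supp(x)$ are $y$-tight and $x(\delta(v))=1$ whenever $y_v>0$.

\begin{definition}
A \emph{stable outcome} of a graph is a pair $(L,z)$, where $z$ is a fractional $w$-vertex cover and $L$ is a matching of $z$-tight edges that covers every vertex $v$ with $z_v>0$.
\end{definition}

Complementary slackness thus says that a graph is stable if and only if it has a stable outcome, and that the matching in a stable outcome has maximum weight.

A fractional matching is \emph{basic} if it is an extreme point of the feasible region of (P).

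\begin{theorem}[Balinski~\cite{Bal70}]\label{thm:basic}
The basic fractional matchings are exactly those in which each component of the support is a single edge of value $1$ or an odd cycle with value $\frac12$ on every edge.
\end{theorem}

We write $\mathscr{C}(x)$ for the set of odd cycles in the support of a basic fractional matching $x$.

Finally, a maximum-weight matching can be found in polynomial time~\cite{Edm65}, and so can optimal basic solutions of (P) and (D).

\section{Tight matchings of maximum weight}
\label{sec:tight}

From now on, $y$ is a fixed optimal solution of (D) for $G$, and $x$ is an arbitrary optimal basic solution of (P). We call an edge \emph{tight} if it is $y$-tight, and a matching \emph{tight} if all of its edges are. For a tight matching $M$, put
\[U(M):=\set{v\in V : y_v>0 \text{ and $M$ exposes $v$}}.\]
The weight of $M$ is the total $y$-value of the vertices that it covers, so
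\begin{equation}\label{eq:weight}
  w(M)=y(V)-y(U(M)).
\end{equation}
Recall that the edges of $\supp(x)$ are tight, and that they meet every vertex of positive $y$-value.

\begin{lemma}\label{lem:round}
Some tight matching $N$ satisfies $w(N)\geq\frac23\nu_f(G)$ and $\size{U(N)}\leq\size{\mathscr{C}(x)}$.
\end{lemma}

\begin{proof}
In each cycle of $\mathscr{C}(x)$, set aside a vertex of least $y$-value and match the others along the cycle. Together with the edges of value $1$, this gives a tight matching $N$. Only the vertices set aside can be in $U(N)$, and each of them carries at most a third of the $y$-value of its cycle. By~\eqref{eq:weight}, $w(N)\geq\frac23y(V)=\frac23\nu_f(G)$.
\end{proof}

By~\eqref{eq:weight}, a heaviest tight matching minimizes the $y$-value of $U(M)$. It also minimizes the size of this set.

\begin{lemma}\label{lem:exchange}
If $M$ has maximum weight among tight matchings, then $\size{U(M)}\leq\size{U(N)}$ for every tight matching $N$.
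\end{lemma}

\begin{proof}
A vertex $u\in U(M)\setminus U(N)$ is covered by $N$ but not by $M$, so it is an end of a path component $P$ of $M\triangle N$. Let $v$ be the other end. The tight matching $M\triangle P$ covers $u$, and it covers every vertex covered by $M$ except possibly $v$. As $y_u>0$ and $M\triangle P$ is no heavier than $M$, the vertex $v$ must be lost and must have $y_v>0$. Thus $P$ ends with an edge of $M$, and $v\in U(N)\setminus U(M)$. The map $u\mapsto v$ is injective, which proves the lemma.
\end{proof}

\section{Computing vertex-stabilizers}
\label{sec:vertex}

This section proves the main theorem of~\cite{KS20} (Theorem~7 in the arXiv version).

\begin{theorem}\label{thm:main}
For any weighted graph $G$, one can find in polynomial time a vertex-stabilizer $S$ of minimum cardinality which also satisfies $\nu(G\setminus S)\geq\frac23\nu(G)$.
\end{theorem}

\paragraph{Lower bound.}
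Orient each cycle of $\mathscr{C}(x)$ cyclically. Let $\pi$ send each vertex of these cycles to its successor, and swap the two ends of each edge of value $1$ in $x$. The map $\pi$ is injective, it is defined at every vertex $v$ with $y_v>0$, and $v\pi(v)$ is always a tight edge. The next proof uses nothing else about $x$.

\begin{lemma}\label{lem:lower}
For every vertex-stabilizer $T$, there is a tight matching $N$ with $\size{U(N)}\leq\size{T}$.
\end{lemma}

\begin{proof}
Take a stable outcome $(L,z)$ of $G\setminus T$, and define
\[B:=\set{v\in V\setminus T : z_v<y_v},\qquad A:=T\cup\set{v : vb\in L\text{ for some }b\in B}.\]
Since $L$ is a matching, $\size{A}\leq\size{T}+\size{B}$. The vertices of $B$ have positive $y$-value, so $\pi$ is defined on $B$. We claim that
\begin{equation}\label{eq:claim}
  \pi(B)\subseteq A\setminus B.
\end{equation}
Let $b\in B$ and $a=\pi(b)$. If $a\in T$, there is nothing to prove. Otherwise $ab$ is an edge of $G\setminus T$, and
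\[z_a+z_b\geq w_{ab}=y_a+y_b\]
gives $z_a>y_a\geq 0$. Hence $a\notin B$, and $L$ contains an edge $ac$. Now
\[z_a+z_c=w_{ac}\leq y_a+y_c\]
gives $z_c<y_c$. So $c\in B$ and $a\in A$, which proves~\eqref{eq:claim}.

Let $L'$ consist of the edges of $L$ with no end in $B$. It covers exactly those vertices outside $A\cup B$ that $L$ covers. Its edges are tight, because $w_{uv}=z_u+z_v\geq y_u+y_v\geq w_{uv}$ for $uv\in L'$. Put
\[N:=L'\cup\set{b\pi(b) : b\in B}.\]
By~\eqref{eq:claim} and the injectivity of $\pi$, the added edges are pairwise disjoint and lie inside $A\cup B$. Therefore $N$ is a tight matching.

A vertex $v\notin A\cup B$ with $y_v>0$ has $z_v\geq y_v>0$, so it is covered by $L$, and hence by $L'$. Since $N$ also covers $B$ and $\pi(B)$, we have $U(N)\subseteq A\setminus\pi(B)$. Using~\eqref{eq:claim} once more,
\[\size{U(N)}\leq\size{A}-\size{\pi(B)}=\size{A}-\size{B}\leq\size{T}.\qedhere\]
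\end{proof}

\paragraph{The algorithm.}
The solution $x$ serves only in the analysis. The algorithm needs just $y$ and one matching.

\medskip
\begin{algorithm}[H]
\caption{Vertex-stabilizer from a tight matching}
\label{alg:main}
$y\gets$ any optimal solution of (D)\;
$M\gets$ a maximum-weight matching in the subgraph of $y$-tight edges\;
\Return $S:=\set{v\in V : y_v>0\text{ and $M$ exposes $v$}}$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} runs in polynomial time and returns $S=U(M)$. The matching $M$ lies in $G\setminus S$, and together with the restriction of $y$ to $V\setminus S$ it forms a stable outcome of that graph. So $S$ is a vertex-stabilizer, and by Lemma~\ref{lem:round} and the choice of $M$,
\[\nu(G\setminus S)=w(M)\geq\tfrac23\nu_f(G)\geq\tfrac23\nu(G).\]
If $T$ is any vertex-stabilizer and $N$ is the matching given by Lemma~\ref{lem:lower}, then Lemma~\ref{lem:exchange} yields $\size{S}=\size{U(M)}\leq\size{U(N)}\leq\size{T}$.
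\end{proof}

Like the algorithm of~\cite{KS20}, ours can be made combinatorial by the doubling construction of Nemhauser and Trotter~\cite{NT75}. Form the bipartite graph with two copies $v',v''$ of each vertex $v$, and with edges $u'v''$ and $v'u''$ of weight $w_{uv}$ for each $uv\in E$. The Hungarian method finds a minimum fractional $w$-vertex cover $p$ of this graph. Then $y_v:=\frac12(p_{v'}+p_{v''})$ is feasible for (D), with half the value of $p$. It is optimal, because any feasible solution of (D), copied to both sides, is feasible for the bipartite graph with twice its value. The algorithm thus consists of one bipartite and one general weighted matching computation.

\paragraph{Tightness of the matching bound.}
An example from~\cite{KS20} shows that $\frac23$ cannot be improved. Attach a pendant edge of weight $1-\varepsilon$, where $0<\varepsilon<1$, to a triangle whose edges have weight $2$. Then $\nu(G)=3-\varepsilon$, while the triangle supports a fractional matching of weight $3$. Every vertex-stabilizer $S$ must therefore meet the triangle, which leaves $\nu(G\setminus S)\leq 2$.

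\section{Minimizing the number of odd cycles}
\label{sec:cycles}

Recall that $\gamma(G)$ is the least value of $\size{\mathscr{C}(x)}$ over the optimal basic solutions $x$ of (P). The two facts on which the original proof of Theorem~\ref{thm:main} rests can now be derived as consequences.

\begin{theorem}\label{thm:gamma}
A minimum vertex-stabilizer has exactly $\gamma(G)$ vertices. Moreover, an optimal basic solution of \textup{(P)} with $\gamma(G)$ odd cycles can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $d$ be the least value of $\size{U(N)}$ over all tight matchings $N$. By Lemma~\ref{lem:exchange} and the proof of Theorem~\ref{thm:main}, $d$ is the size of a minimum vertex-stabilizer. Lemma~\ref{lem:round} holds for every choice of $x$, so $d\leq\gamma(G)$. It remains to construct an optimal basic solution with $d$ odd cycles.

Compute any optimal basic solution $x$. Among the tight matchings $M$ with $\size{U(M)}=d$, choose one with the most edges in $\supp(x)$. This takes one weighted matching computation on the tight edges: give each edge weight $n$ for each end of positive $y$-value, plus $1$ if the edge is in $\supp(x)$.

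Let $s\in U(M)$, let $K$ be the component of $\supp(x)$ containing $s$, and put $M_K:=M\cap E(K)$. We claim that $M_K$ covers every vertex of $K$ other than $s$. If not, let $t\neq s$ be the first vertex among $\pi(s),\pi^2(s),\dots$ that $M_K$ exposes, and let $P$ be the path $(s,\pi(s),\dots,t)$. Its inner vertices are covered by $M_K$ and have degree two in $K$. So the edges of $P$ lie alternately outside and inside $M$, with the first and last outside. If $M$ has an edge at $t$, then that edge is not in $\supp(x)$, and we remove it. Now take the symmetric difference with $P$. The resulting tight matching covers $s$, loses at most one covered vertex, and has one more edge in $\supp(x)$. This contradicts the choice of $M$.

By the claim, $K$ has an odd number of vertices, so it is an odd cycle. Furthermore, $K$ contains no other vertex of $U(M)$, and every edge of $M$ that meets $K$ belongs to $K$. Assign $\frac12$ to the edges of the $d$ cycles obtained in this way, $1$ to the remaining edges of $M$, and $0$ to all other edges. This fractional matching is basic by Theorem~\ref{thm:basic}, and optimal by complementary slackness with $y$.
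\end{proof}

\section{Computing edge-stabilizers}
\label{sec:edge}

A set $F\subseteq E$ is an \emph{edge-stabilizer} when $(V,E\setminus F)$ is stable. Let $\Delta$ be the maximum degree of $G$.

\begin{theorem}\label{thm:edge}
Every edge-stabilizer has at least $\lceil\gamma(G)/2\rceil$ edges, and one of size at most $2\Delta$ times the minimum can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $F$ be an edge-stabilizer, and let $(L,z)$ be a stable outcome of $(V,E\setminus F)$. For each edge of $F$, put one of its ends into a set $T$, together with the vertex matched to that end by $L$, if there is one. Then $G\setminus T$ contains no edge of $F$, and no edge of $L$ has exactly one end in $T$. So $(L,z)$ restricts to a stable outcome of $G\setminus T$, and Theorem~\ref{thm:gamma} gives $\gamma(G)\leq\size{T}\leq 2\size{F}$.

Now let $S$ be the output of Algorithm~\ref{alg:main}. Deleting all edges that meet $S$ leaves the stable graph $G\setminus S$ together with isolated vertices. These edges therefore form an edge-stabilizer, and there are at most $\Delta\gamma(G)\leq 2\Delta\size{F}$ of them.
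\end{proof}

\end{document}
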